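\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\Mb}{\overline{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title{Rational Equivalence of Tautological Cycles\\ in Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\Mb_{g,n}$ denote the stack of stable $n$-pointed curves of genus $g$ over $\mathbb{C}$. Its closed strata, decorated by $\kappa$ and $\psi$ classes, span the tautological groups $R_d(\Mb_{g,n})\subset A_d(\Mb_{g,n})$. All coefficients are rational. The cycle class map
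\begin{equation}
\label{cyc}
\cl: R_d(\Mb_{g,n})\rightarrow H_{2d}(\Mb_{g,n})
\end{equation}
is injective exactly when every homological relation among decorated strata of dimension $d$ comes from a rational equivalence. A basic example is the relation which Getzler found among the 2-dimensional strata of $\Mb_{1,4}$ by computing intersection numbers [G]. Pandharipande lifted it to $A_2(\Mb_{1,4})$ by means of admissible covers [P].

Such a lift is shown here to exist for every tautological relation of dimension at most 7, in every genus and with any number of markings. There are three results:
\begin{enumerate}
\item[(i)] If $d\leq 7$, the map (\ref{cyc}) is an isomorphism for all $g$ and $n$ (Theorem \ref{main}).
\item[(ii)] If $2g+n\leq 17$, the map (\ref{cyc}) is injective for all $d$ (Theorem \ref{range}).
\item[(iii)] The WDVV and Getzler relations span the relations among the $d$-dimensional strata for all $g$ and $n$ if and only if $d\leq 3$ (Theorem \ref{strata}).
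\end{enumerate}

The proof of (i) is an induction over the boundary, in the manner of Arbarello and Cornalba [AC]. As in Petersen's work in genus 1 [Pe1], the relations which do not already hold on the boundary are measured by one weight graded piece of $H^*(M_{g,n})$. For $d\leq 7$, this piece vanishes once $2g+n\geq 18$. The remaining cases form statement (ii), and there the induction runs by pull-back instead of push-forward. A decomposition of the diagonal, as in [BS], shows that a cycle is determined by its homology class and its restriction to the boundary. Only the open space $M_{g,n}$ needs to have the Chow-K\"unneth property for this step, so the odd cohomology of the boundary does no harm. Genus 2 is treated separately with local systems.

The injectivity of (\ref{cyc}) is due to Keel in genus 0 [K] and follows from [Pe1] and [P] in genus 1. Canning and Larson proved it for $g=2$, $n\leq 9$ and for $g\geq 3$, $2g+n\leq 14$ [CL1]. The surjectivity in (i) is a theorem of Canning, Larson, and Payne [CLP], and is used below. Graber and Vakil noted that the WDVV relations suffice in dimensions 0 and 1, and suggested that only Getzler's relation need be added in dimension 2 [GV, Section 5]. Statement (iii) confirms this. Canning showed that the tautological cohomology is Gorenstein in the range (ii), apart from $(g,n)=(8,1)$, and left the Chow version open [C]. For these pairs, it follows from (ii).

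Canning, Kong, Pandharipande, Petersen, Pixton, and Schmitt have recently found a homological relation $\mathsf{Q}$ on $\Mb_{2,14}$ which is not among Pixton's relations [CKPPPS]. It has $d=8$ and $2g+n=18$. They prove that a conjecture of Harder implies $\mathsf{Q}\neq 0$ in $A_8(\Mb_{2,14})$. Under Harder's conjecture, the bounds in (i) and (ii) are therefore both optimal. The nonvanishing of $\mathsf{Q}$ is not proven here. Statements (i)--(iii) do not depend on any conjecture.

\section{Boundary relations}
\label{bound}

For a stable graph $\Gamma$ of type $(g,n)$, let
$$\xi_\Gamma:\Mb_\Gamma=\prod_v \Mb_v\rightarrow \Mb_{g,n}$$
be the gluing map. The class of the stratum is $\xi_{\Gamma*}[\Mb_\Gamma]$. A class on $\Mb_\Gamma$ is called tautological if it lies in the image of $\bigotimes_v R_*(\Mb_v)$. The letter $c$ will always denote the codimension $3g-3+n-d$.

A \emph{WDVV relation} among strata is obtained by pulling back the equivalence of two boundary points of $\Mb_{0,4}$ to $\Mb_{0,m}$ and inserting the result at a genus 0 vertex of a stable graph. A \emph{Getzler relation} is obtained in the same way from the relation of [G] on $\Mb_{1,4}$. Both kinds are rational equivalences, the second by [P].

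The following results will be used.
\begin{enumerate}
\item[(A)] Tautological classes are preserved by products, by gluing push-forwards, and by pull-backs along forgetful and gluing maps [GP, Appendix A].
\item[(B)] A monomial in the $\kappa$ and $\psi$ classes on $\Mb_{g,n}$ of degree at least $g+\delta_{0g}-\delta_{0n}$ is a sum of push-forwards of tautological classes from the boundary [FP, Proposition 2].
\item[(C)] For $g\leq 1$, the strata span both $R_*(\Mb_{g,n})$ and the even homology, and their homological relations are spanned by the WDVV and Getzler relations ([K], [KM], [Pe1]). Hence (\ref{cyc}) is an isomorphism.
\item[(D)] $H^k(\Mb_{g,n})=0$ for odd $k\leq 9$ ([AC], [BFP]). By duality, $\Mb_{1,n}$ has no odd cohomology for $n\leq 10$. In genus 0, there is none for any $n$ [K].
\item[(E)] For $g\geq 1$, $H^k(M_{g,n})=0$ if $k>4g-4+n$ [H].
\item[(F)] For $g=2$ and $n\leq 9$, the map (\ref{cyc}) is an isomorphism [CL1].
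\end{enumerate}

Let $Z\subset \Mb_{g,n}$ be a union of boundary divisors with complement $U$. Let $\cG_1$ be the set of one-edge graphs which index the components of $Z$. Let $\cG_2$ be the set of graphs with two ordered edges whose two one-edge contractions both lie in $\cG_1$. Since $Z$ is proper with normal crossings, the weight spectral sequence gives an exact sequence
\begin{equation}
\label{del}
\bigoplus_{\Gamma\in \cG_2} H_{2d}(\Mb_\Gamma)\rightarrow
\bigoplus_{\Gamma\in \cG_1} H_{2d}(\Mb_\Gamma)_{\Aut\Gamma}\rightarrow
W_{-2d}H_{2d}(Z)\rightarrow 0.
\end{equation}
The first map is the difference of the two gluing push-forwards. Define
$$N_d(U)=\gr^W_{2c}H^{2c-1}(U).$$
The homology of $\Mb_{g,n}$ is pure. The long exact sequence of the pair therefore yields, up to Tate twists, an exact sequence
\begin{equation}
\label{les}
0\rightarrow N_d(U)\stackrel{\partial}{\rightarrow} W_{-2d}H_{2d}(Z)\rightarrow H_{2d}(\Mb_{g,n})\rightarrow H^{2c}(U).
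\end{equation}
Let $R_d(Z)\subset A_d(Z)$ be the span of the push-forwards of tautological classes from $\Mb_\Gamma$ for $\Gamma\in\cG_1$.

\begin{lm}
\label{glue}
Suppose the map
$$\Big(\bigotimes_v R_*(\Mb_v)\Big)_d\rightarrow H_{2d}(\Mb_\Gamma)$$
is bijective for every $\Gamma\in \cG_1\cup\cG_2$. Then $\cl: R_d(Z)\rightarrow W_{-2d}H_{2d}(Z)$ is bijective.
\end{lm}

\begin{proof}
Form the first map of (\ref{del}) with the tensor products of tautological groups in place of homology, and let $Y$ be its cokernel. Push-forward to $Z$ is invariant under $\Aut\Gamma$, and the two routes from a graph of $\cG_2$ to $Z$ agree. So there is a surjection $Y\rightarrow R_d(Z)$. Its composition with $\cl$ is bijective by (\ref{del}) and the hypothesis.
\end{proof}

\section{Genus 2}
\label{two}

Let $U_n\subset\Mb_{2,n}$ be the inverse image of $M_2$, and let $Z_n$ be the complementary divisor. The graphs in $\cG_1\cup \cG_2$ for $Z_n$ have only vertices of genus 0 and 1, with total valence at most $n+4$. If $n\leq 13$, at most one factor of $\Mb_\Gamma$ has odd cohomology by (D). By (C), Lemma \ref{glue} then applies to $Z_n$ in every dimension.

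The map $f:U_n\rightarrow M_2$ is smooth and projective. Its fiber over $C$ is the Fulton-MacPherson space $C[n]$. For $S\subset\{1,\ldots,n\}$ with $|S|\geq 2$, let $\delta_S$ be the divisor of curves with a rational tail marked by $S$, and let $\Delta_S\subset C^n$ be the corresponding diagonal. By [FM] (see also [Pe4]), $H^*(C[n])$ is the quotient of the polynomial ring $H^*(C^n)[\delta_S]$ by the relations:
\begin{enumerate}
\item[(a)] $\delta_S\delta_T=0$ if $S$ and $T$ are neither nested nor disjoint,
\item[(b)] $x\delta_S=0$ if $x\in H^*(C^n)$ restricts to $0$ on $\Delta_S$,
\item[(c)] $[\Delta_{ij}]=\sum_{S\ni i,j}\delta_S$.
\end{enumerate}
The group $\Sp=\Sp(H^1(C))$ acts on this ring and fixes the classes $\delta_S$.

Let $\V_\lambda$ be the irreducible symplectic local system of highest weight $\lambda$, with its Hodge structure of weight $|\lambda|$. Each $R^qf_*\Q$ is a sum of Tate twists of $\V_\lambda$ with $|\lambda|\leq n$ and $|\lambda|\equiv q \pmod 2$. The Leray spectral sequence of $f$ degenerates, and is compatible with mixed Hodge structures [S]. The required cohomology of $\V_\lambda$ is recorded in Lemma \ref{local} of the Appendix. For $n\leq 13$, we find
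\begin{align}
W_{2c}H^{2c}(U_n)&=H^{2c}(C[n])^{\Sp},\label{pure}\\
N_d(U_n)&=H^1(M_2,\mathbb{L}^{2c-2}),\label{next}
\end{align}
where $\mathbb{L}^q$ is the $\V_{2,2}$-isotypic part of $R^qf_*\Q$. Identification (\ref{next}) respects forgetful pull-backs and multiplication by tautological classes.

Let $J_n\subset R^*(\Mb_{2,n})$ be the image of $R_*(Z_n)$. By (A), the $J_n$ are ideals and are preserved by forgetful pull-back. The tautological ring of $U_n$ was described in [Ta] and [PT]. The following form of that description keeps the boundary terms tautological.

\begin{lm}
\label{tails}
Restriction to a fiber is an isomorphism $R^*(\Mb_{2,n})/J_n\rightarrow H^*(C[n])^{\Sp}$.
\end{lm}

\begin{proof}
First let $n\leq 6$, and suppose $\alpha$ restricts to $0$. By (\ref{pure}), (\ref{les}), and Lemma \ref{glue}, $\alpha$ is homologous to an element of $J_n$. By (F), $\alpha\in J_n$. So restriction is injective for $n\leq 6$.

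For arbitrary $n$, we construct a surjective ring homomorphism
$$\phi: H^*(C[n])^{\Sp}\rightarrow R^*(\Mb_{2,n})/J_n$$
whose composition with restriction is the identity. This will prove the Lemma.

Let $a_i\in H^2(C^n)$ be the point class of the $i^{th}$ factor, and let $b_{ij}=[\Delta_{ij}]-a_i-a_j$. These classes generate $H^*(C^n)^{\Sp}$ by the first fundamental theorem of invariant theory. The relations
$$a_i^2=0,\quad a_ib_{ij}=0,\quad b_{ij}^2=-4a_ia_j,\quad b_{ij}b_{ik}=a_ib_{jk}$$
reduce every monomial to a multiple of a monomial with no repeated index. By the second fundamental theorem for $\Sp(4)$, the relations among the latter are generated by one Pfaffian relation for each set of six indices. Thus $H^*(C^n)^{\Sp}$ is presented by relations which each involve at most six indices.

Let $\pi_i:\Mb_{2,n}\rightarrow\Mb_{2,1}$ retain the $i^{th}$ marking. The classes
$$\bar a_i=\tfrac12\pi_i^*\psi,\qquad \bar b_{ij}=\sum_{S\ni i,j}\delta_S-\bar a_i-\bar a_j$$
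are compatible with forgetful pull-back and restrict to $a_i$ and $b_{ij}$. By the case $n\leq 6$, they satisfy all the relations above modulo $J_n$. We obtain a homomorphism
$$H^*(C^n)^{\Sp}[\delta_S]\rightarrow R^*(\Mb_{2,n})/J_n.$$
Since $\Sp$ is reductive, this descends to $H^*(C[n])^{\Sp}$ once (a), (c), and the cases of (b) with $x$ invariant are checked. The divisors in (a) are disjoint, and (c) holds by the definition of $\bar b_{ij}$. The ideal of invariants which vanish on $\Delta_S$ is generated by
\begin{equation}
\label{kern}
a_i-a_j,\qquad b_{ik}-b_{jk},\qquad b_{ij}+4a_i\qquad (i,j\in S,\ k\notin S).
\end{equation}
Indeed, modulo (\ref{kern}), every invariant can be written using only one fixed index of $S$, and such classes restrict injectively to $\Delta_S$. On the divisor $\delta_S\subset \Mb_{2,n}$, the maps $\pi_i$ and $\pi_j$ agree, and so do the maps to $\Mb_{2,2}$ which retain $(i,k)$ and $(j,k)$. The map which retains $(i,j)$ sends $\delta_S$ into the divisor $\delta_{\{i,j\}}\cong\Mb_{2,1}$, whose normal class is $-\psi$. Hence the lifts of the classes (\ref{kern}) annihilate $\delta_S$, and $\phi$ is defined.

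By repeated use of (B), the quotient $R^*(\Mb_{2,n})/J_n$ is spanned by strata with a genus 2 vertex $v$, decorated by at most one divisor class, placed at $v$. The undecorated strata are products of the classes $\delta_S$. The divisor classes on $\Mb_v$ are spanned by boundary divisors and the classes $\bar a_h$ of the half-edges $h$ at $v$. Finally, $\bar a_h$ is the restriction of $\bar a_i$ for any marking $i$ reached from $v$ through $h$. So $\phi$ is surjective.
\end{proof}

\begin{lm}
\label{gtwo}
The map (\ref{cyc}) is injective for $g=2$ and $n\leq 13$.
\end{lm}

\begin{proof}
Let $\alpha\in R_d(\Mb_{2,n})$ be homologically trivial. By Lemma \ref{tails}, $\alpha$ is the push-forward of a class $\beta\in R_d(Z_n)$. By (\ref{les}), $\cl(\beta)=\partial\nu$ for some $\nu\in N_d(U_n)$.

By Weyl's decomposition of tensor powers, $H^*(C[n])$ is generated as a module over its invariants by the traceless tensors in $H^1(C)^{\otimes I}$, where $I$ runs over the subsets of the markings. These tensors contain only representations with $|\lambda|=|I|$. The $\V_{2,2}$-isotypic part is therefore generated by pull-backs along the forgetful maps $\pi_I:\Mb_{2,n}\rightarrow \Mb_{2,4}$ with $|I|=4$. Every invariant is the restriction of a tautological class, and surjections of semisimple local systems split. So (\ref{next}) gives
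$$\nu=\sum_j \gamma_j\cdot\pi_{I_j}^*\nu_j,\qquad \gamma_j\in R^*(\Mb_{2,n}),\quad \nu_j\in N_4(U_4).$$
By Lemma \ref{glue}, there are classes $\beta_j\in R_4(Z_4)$ with $\cl(\beta_j)=\partial\nu_j$. Their push-forwards to $\Mb_{2,4}$ are homologically trivial, hence zero by (F).

The maps $\pi_I$ are flat and satisfy $\pi_I^{-1}(Z_4)=Z_n$. The class
$$\beta'=\sum_j\gamma_j\cdot \pi_{I_j}^*\beta_j$$
is thus defined in $A_d(Z_n)$. The pull-back of a gluing push-forward is a sum of gluing push-forwards over the distributions of the extra markings, so $\beta'\in R_d(Z_n)$ by (A). We have $\cl(\beta')=\partial\nu=\cl(\beta)$, and Lemma \ref{glue} yields $\beta=\beta'$. The push-forward of $\beta'$ to $\Mb_{2,n}$ vanishes, so $\alpha=0$.
\end{proof}

\section{Covers of low degree}
\label{covers}

Following [CL1], a quotient stack $Y$ is said to have the \emph{Chow-K\"unneth generation property} (CKgP) if
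$$A_*(Y)\otimes A_*(X)\rightarrow A_*(Y\times X)$$
is surjective for every quotient stack $X$. The property passes to open substacks and to vector bundles. It may be checked on a finite stratification, and it descends along representable proper surjections (see [CL1, Section 3]). For a separated Deligne-Mumford stack, it depends only on the coarse space.

The classifying stack $BH$ of any linear algebraic group has the CKgP. This is clear for a torus. It follows for a connected solvable group by homotopy invariance. In general, the quotient of $H$ by a Borel subgroup of the identity component is projective, so the property descends to $BH$.

The space $M_{g,n}$ is known to have the CKgP for $3\leq g\leq 7$ and $2g+n\leq 17$. See [CL1] for $g\leq 6$, and [CLP] for $g=7$ and for a table of the cases. Genus 8 is also needed. The splitting strata used below are those of [CL3].

\begin{lm}
\label{eight}
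$M_{8,1}$ and $M_8$ have the CKgP.
\end{lm}

\begin{proof}
Since $M_{8,1}\rightarrow M_8$ is proper and surjective, it suffices to treat $M_{8,1}$. Stratify by the gonality $k\in\{2,3,4,5\}$. The hyperelliptic locus has two pieces, according to whether the marking is a Weierstrass point. Their coarse spaces are finite quotients of $M_{0,18}$ and $M_{0,19}$, so both have the CKgP.

Let $k\geq 3$. On a curve of gonality $k$, every pencil of degree $k$ is base point free. The gonality $k$ stratum therefore receives a representable proper surjection from an open substack of the universal curve over the stack of degree $k$ covers of a genus 0 curve. We prove the CKgP for this universal curve.

By the structure theorems of [CE] and [Ca], which hold in families ([CL2], [LVW]), a cover of $\proj^1$ is equivalent to the following data, subject to an open condition on the section $s$. Here $E$ is a bundle of rank $k-1$.
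\begin{enumerate}
\item[$k=3$:] $E$ and a section $s$ of $\Sym^3E\otimes\det E^\vee$.
\item[$k=4$:] $E$, a bundle $F$ of rank 2, an isomorphism $\det F\cong\det E$, and a section $s$ of $F^\vee\otimes \Sym^2E$.
\item[$k=5$:] $E$, a bundle $F$ of rank 5, an isomorphism $\det F\cong(\det E)^2$, and a section $s$ of $\wedge^2F\otimes E\otimes\det E^\vee$.
\end{enumerate}
The curve lies in $\proj(E)=\operatorname{Proj}\Sym E$. For $k=3$ and $4$, it is the locus of points $y$ where $s(y)=0$. For $k=5$, it is the locus where $s(y)\wedge s(y)=0$.

Stratify by the splitting types of $E$ and $F$. There are finitely many strata. Each has the form $[W^\circ/G]$, where $W^\circ$ is open in the vector space $W$ of sections $s$, and $G$ is the automorphism group of $\proj^1$ together with the bundles and the isomorphism of determinants. Let $\mathcal{C}\subset W^\circ\times\proj(E)$ be the universal curve. Set
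$$T=\proj(E)\quad (k=3,4),\qquad T=\proj(E)\times_{\proj^1}\mathrm{Gr}(2,F)\quad (k=5).$$
The group $G$ is transitive on $\proj^1$. The automorphisms of a bundle on $\proj^1$ restrict onto a parabolic subgroup of the linear group of a fiber. The condition on determinants can always be met by rescaling the automorphism of $F$, which does not change the action on $T$. By the Bruhat decomposition, $G$ has finitely many orbits on $T$.

Define a closed invariant subvariety $\Sigma\subset W\times T$ by the condition $s(y)=0$ for $k=3,4$, and by the condition $s(y)\in\wedge^2L$ at the point $(y,L)\in T$ for $k=5$. The fibers of $\Sigma\rightarrow T$ are linear subspaces of $W$. The part of $[\Sigma/G]$ over an orbit $G/H$ is therefore a vector bundle over $BH$. So $[\Sigma/G]$ has the CKgP. The open subset $\Sigma\cap(W^\circ\times T)$ maps properly and equivariantly onto $\mathcal{C}$. Hence $[\mathcal{C}/G]$ has the CKgP.
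\end{proof}

\section{The diagonal}
\label{diag}

\begin{lm}
\label{detect}
Suppose $M_{g,n}$ has the CKgP. Let $\alpha\in A_d(\Mb_{g,n})$ be homologically trivial, and suppose $\xi_\Gamma^*\alpha=0$ in $A_{d-1}(\Mb_\Gamma)$ for every graph $\Gamma$ with one edge. Then $\alpha=0$.
\end{lm}

\begin{proof}
The restriction of the diagonal class to $M_{g,n}\times\Mb_{g,n}$ is a sum of exterior products. By excision, there is an equality
$$[\Delta]=\sum_i x_i\times y_i+\sum_\Gamma(\xi_\Gamma\times\mathrm{id})_*\Theta_\Gamma$$
in $A_*(\Mb_{g,n}\times\Mb_{g,n})$, with $\Theta_\Gamma\in A_*(\Mb_\Gamma\times\Mb_{g,n})$. Multiply by the pull-back of $\alpha$ from the first factor, and push forward to the second. The projection formula gives
$$\alpha=\sum_i\Big(\int\alpha\cdot x_i\Big)\,y_i+\sum_\Gamma p_{2*}\big(p_1^*\xi_\Gamma^*\alpha\cdot\Theta_\Gamma\big).$$
Every term on the right vanishes.
\end{proof}

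We now prove by induction on $3g-3+n$ that (\ref{cyc}) is injective for all $d$ if $2g+n\leq 17$. For $g\leq 2$, this is (C) and Lemma \ref{gtwo}. For $g\geq 3$, the space $M_{g,n}$ has the CKgP by Section \ref{covers}. Let $\alpha$ be tautological and homologically trivial, and let $\Gamma$ have one edge. Every vertex of $\Gamma$ has a type $(h,m)$ with $2h+m\leq 2g+n$. By induction and the K\"unneth formula, the map
$$\bigotimes_v R_*(\Mb_v)\rightarrow H_*(\Mb_\Gamma)$$
is injective. By (A), $\xi_\Gamma^*\alpha$ is the image of an element of this tensor product. That element maps to $0$ in homology, so $\xi_\Gamma^*\alpha=0$. Lemma \ref{detect} gives $\alpha=0$.

\begin{tm}
\label{range}
If $2g+n\leq 17$, the tautological Chow ring of $\Mb_{g,n}$ injects into cohomology.
\end{tm}

For all these pairs other than $(8,1)$, the even cohomology is shown to be tautological in [C]. The ring $R^*(\Mb_{g,n})$ is then isomorphic to the even cohomology, and is Gorenstein by Poincar\'e duality.

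\section{Cycles of low dimension}
\label{low}

The group $H_k(\Mb_{g,n})$ is spanned by tautological classes for all $g$ and $n$ if $k\leq 14$ is even [CLP]. So (\ref{cyc}) is surjective for $d\leq 7$. Injectivity is proven for all $d\leq 7$ at once, by induction on $3g-3+n$. By (C) and Theorem \ref{range}, we may assume $g\geq 2$ and $2g+n\geq 18$.

Let $Z$ be the entire boundary of $\Mb_{g,n}$. The codimension satisfies $c\geq g$. By (B), the push-forward
$$R_d(Z)\rightarrow R_d(\Mb_{g,n})$$
is surjective.

Let $\Gamma\in\cG_1\cup\cG_2$. A K\"unneth summand of $H_{2d}(\Mb_\Gamma)$ with a factor of odd degree has at least two such factors. One of them has degree at most 7, so the summand vanishes by (D). The hypothesis of Lemma \ref{glue} thus holds by induction, and
$$R_d(Z)\cong W_{-2d}H_{2d}(Z).$$

Finally,
$$2c-1\geq (4g-4+n)+(2g+n-17)>4g-4+n,$$
so $N_d(M_{g,n})=0$ by (E). By (\ref{les}), the composition
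$$R_d(Z)\rightarrow R_d(\Mb_{g,n})\rightarrow H_{2d}(\Mb_{g,n})$$
is injective. Since the first map is surjective, the second is injective.

\begin{tm}
\label{main}
For all $g$ and $n$ and all $d\leq 7$, the cycle class map
$$R_d(\Mb_{g,n})\rightarrow H_{2d}(\Mb_{g,n},\Q)$$
is an isomorphism. In particular, every homological relation among tautological classes of dimension at most $7$ is a rational equivalence.
\end{tm}

Together with Lemma \ref{detect}, Theorem \ref{main} also gives injectivity for $d=8$ whenever $M_{g,n}$ has the CKgP. For example, $M_{5,8}$ has the CKgP [Li]. So the class obtained from $\mathsf{Q}$ by gluing three pairs of markings vanishes in $A_8(\Mb_{5,8})$.

\section{Relations among strata}
\label{rels}

\begin{lm}
\label{van}
If $g\geq 2$ and $d\leq 3$, then $N_d(M_{g,n})=0$.
\end{lm}

\begin{proof}
The space $N_d(M_{g,n})$ is dual to a subquotient of $H_c^{2d+1}(M_{g,n})$. The group $H^k_c(M_{g,n})$ vanishes if $k<2g-2+n$ by (E). It also vanishes if $k<2g$, by [H], [CFP], and [MSS]. For $g\geq 3$, the only cases left are $g=3$, $d=3$, and $n\leq 3$. There, $N_3$ is the weight $2n+6$ part of $H^{2n+5}(M_{3,n})$. It is zero by the computations of $H^*(M_{3,n})$ in [Lo], [To], and [BW]. All four cases are listed in [BW].

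Let $g=2$. Then $c\geq n$, and we may assume $n\leq 5$. The fiber of $M_{2,n}\rightarrow M_2$ is the configuration space $F(C,n)$. For $n\geq 1$, it is a fiber bundle over $C$ with affine fibers of dimension $n-1$, so
$$H^q(F(C,n))=0\quad\text{for } q>n+1.$$
The weight $w$ piece of $H^q(F(C,n))$ vanishes for $w<q$, and is a sum of Tate twists of $\V_\lambda$ with $|\lambda|\leq n$. Consider the terms of the Leray spectral sequence with $p+q=2c-1$. Only even $w$ contribute, and the contribution has weights at least $p+w$. By Lemma \ref{local}, weight $2c$ can arise in just two ways:
\begin{enumerate}
\item[(i)] $p=0$ and $w=q+1$. Then $2n-1\leq q\leq n+1$, so $n\leq 2$. But $H^*(F(C,n))$ is pure for $n\leq 2$.
\item[(ii)] $p=1$, $w=q$, and $\lambda=(2,2)$. Then $n\geq 4$, so $q\geq 2n-2>n+1$.
\end{enumerate}
Neither case contributes.
\end{proof}

For $d\leq 3$, define $B_d(g,n)$ by generators and relations. The generators are the stable graphs of type $(g,n)$ which define classes of dimension $d$, where a vertex of type $(2,1)$ is allowed to carry the decoration $\psi$. The relations are the WDVV and Getzler relations, inserted at vertices of genus 0 and 1. Gluing of graphs induces operations on these groups which are compatible with the natural maps
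\begin{equation}
\label{formal}
B_d(g,n)\rightarrow H_{2d}(\Mb_{g,n}).
\end{equation}

The map (\ref{formal}) is surjective. Indeed, by Theorem \ref{main} and (B), the target is spanned by decorated strata in which the monomial at each vertex has degree below the bound of (B). Vertices of genus 0 and 1 are then undecorated. A vertex of type $(h,m)$ with $h\geq 2$ contributes dimension at least $2h-2+m$ if $m>0$, and at least $2h-1$ if $m=0$. For $d\leq 3$, it is either undecorated of type $(2,0)$, or of type $(2,1)$ with a divisor class. The divisor classes on $\Mb_{2,1}$ are spanned by $\psi$ and the boundary.

Injectivity is proven by induction on $3g-3+n$. For $g\leq 1$, it is (C). Let $g\geq 2$, let $Z$ be the entire boundary, and let $B_d^\partial\subset B_d(g,n)$ be the span of the graphs with at least one edge. By induction and (D), the proof of Lemma \ref{glue} applies with $B$ in place of $R$, and gives
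$$B_d^\partial\cong W_{-2d}H_{2d}(Z).$$
By Lemma \ref{van} and (\ref{les}), $B_d^\partial$ injects into $H_{2d}(\Mb_{g,n})$. The only generators without edges are the fundamental class of $\Mb_2$ and the class $\psi$ on $\Mb_{2,1}$. Both are nonzero in the cohomology of the interior. Hence (\ref{formal}) is an isomorphism.

No relation mixes decorated and undecorated graphs. So the WDVV and Getzler relations span all homological relations among the undecorated strata of dimension $d\leq 3$.

This fails in every higher dimension. By (\ref{next}) and Lemma \ref{local}, there is a nonzero class $\nu\in N_4(U_4)$. By Lemma \ref{glue} and (C), $\partial\nu$ is the class of a combination $\beta$ of strata of $\Mb_{2,4}$ with no vertex of genus 2. By (\ref{les}) and (F), $\beta$ vanishes in $A_4(\Mb_{2,4})$. For $n\geq 4$, its pull-back $\beta_n$ to $\Mb_{2,n}$ is a relation among strata of dimension $n$. The pull-back $H^*(U_4)\rightarrow H^*(U_n)$ is injective, so $\beta_n$ is nonzero in $H_{2n}(Z_n)$ by (\ref{les}).

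In a WDVV or Getzler relation on $\Mb_{2,n}$, either every graph has a vertex of genus 2 or none does. If $\beta_n$ were a combination of such relations, it would be a combination of those of the second kind. These hold already in $H_{2n}(Z_n)$, which is a contradiction.

\begin{tm}
\label{strata}
For $d\leq 3$ and all $g$ and $n$, the relations among the $d$-dimensional strata of $\Mb_{g,n}$, in homology or in Chow, are spanned by the WDVV and Getzler relations. For each $d\geq 4$, there is a further relation of dimension $d$ on $\Mb_{2,d}$.
\end{tm}

For $d\leq 2$, no decoration occurs in $B_d(g,n)$. The strata modulo the WDVV and Getzler relations therefore present both $R_2(\Mb_{g,n})$ and $H_4(\Mb_{g,n})$ in every genus.

\section*{Appendix \ \ Local systems on $M_2$}

The group $H^p(M_2,\V_\lambda)$ has weights at least $p+|\lambda|$. It vanishes for odd $|\lambda|$, because of the hyperelliptic involution. The following consequence of Petersen's calculations [Pe2], [Pe3] is used in Sections \ref{two} and \ref{rels}.

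\begin{lm}
\label{local}
Let $|\lambda|\leq 13$.
\begin{enumerate}
\item[(i)] For $p$ even, $\gr^W_{p+|\lambda|}H^p(M_2,\V_\lambda)=0$ unless $p=0$ and $\lambda=0$.
\item[(ii)] For $p$ odd, $\gr^W_{p+|\lambda|+1}H^p(M_2,\V_\lambda)=0$ unless $p=1$ and $\lambda=(2,2)$. Moreover, $H^1(M_2,\V_{2,2})=\Q(-3)$.
\end{enumerate}
\end{lm}

\begin{proof}
The coarse space of $M_2$ is an affine threefold with the rational cohomology of a point. So we may assume $1\leq p\leq 3$ and $\lambda=(a,b)\neq 0$, with $a+b\leq 12$ even. Write $\V=\V_\lambda$. The stack $M_2$ is the complement of the smooth divisor $D=\Sym^2\cA_1$ in the moduli stack $\cA_2$ of principally polarized abelian surfaces. There is a Gysin sequence
$$H^{p-2}(D,\V)(-1)\rightarrow H^p(\cA_2,\V)\rightarrow H^p(M_2,\V)\rightarrow H^{p-1}(D,\V)(-1)\rightarrow\cdots.$$
Let $s_k$ be the dimension of the space of cusp forms of level 1 and weight $k$. By [Pe2, Theorem 2.1] and Poincar\'e duality:
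\begin{enumerate}
\item[(1)] $H^1(\cA_2,\V)=0$.
\item[(2)] $H^2(\cA_2,\V)$ has dimension $s_{2a+4}$ if $a=b$ is even, and vanishes otherwise.
\item[(3)] $\gr^W_{|\lambda|+4}H^3(\cA_2,\V)$ vanishes if $a\neq b$. If $a=b$, its dimension is the number of normalized cusp eigenforms of weight $2a+4$ with vanishing central $L$-value.
\end{enumerate}
The only normalized cusp eigenforms of weight at most 16 are the discriminant form and its product with $E_4$. Both are positive on the imaginary axis, so their central $L$-values are positive. The group in (3) therefore vanishes.

The representation $\V$ has an $\mathrm{SL}_2\times\mathrm{SL}_2$ invariant only if $a=b$. The invariant is then unique up to scale, and the exchange of factors acts on it by $(-1)^a$. So $H^0(D,\V)$ has dimension 1 for $a=b\in\{2,4,6\}$, and vanishes otherwise. The Gysin map
$$H^0(D,\V)(-1)\rightarrow H^2(\cA_2,\V)$$
is nonzero for $a=b\in\{4,6\}$ by [Pe3]. Since $s_8=0$ and $s_{12}=s_{16}=1$, the map is always surjective. Its kernel is $\Q(-3)$ for $\lambda=(2,2)$, and is zero otherwise. By (1), this kernel equals $H^1(M_2,\V)$.

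By the surjectivity, $H^2(M_2,\V)$ injects into $H^1(D,\V)(-1)$, which has weights at least $|\lambda|+3$. This settles $p=2$.

For $p=3$, it remains to show that $H^2(D,\V)$ has no part of weight $|\lambda|+2$. This group embeds in a sum of Tate twists of products
$$H^1(\cA_1,\V_i)\otimes H^1(\cA_1,\V_j),\qquad i+j\leq 12.$$
By the Eichler-Shimura isomorphism, a class of weight $|\lambda|+2$ requires cusp forms of weights $i+2$ and $j+2$. Then $i+j\geq 20$, which is impossible.
\end{proof}

\end{document}
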